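\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,a4}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\crys}{{\rm crys}}
\newcommand{\Cr}{{\rm Cr}}
\newcommand{\Ob}{{\rm Ob}}
\newcommand{\ob}{{\rm ob}}
\newcommand{\Perf}{{\rm Perf}}
\newcommand{\TC}{{\rm TC}}
\newcommand{\THH}{{\rm THH}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\tr}{{\rm tr}}
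\newcommand{\can}{{\rm can}}

\title{Chern classes of crystals modulo $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $i$-th crystalline Chern class of a crystal over $W_n$ is divisible by the $i$-th divided power of the ideal $(p^n)$, thus by $p^{ni}$ if $i<p$. We prove a converse. On a smooth projective variety of dimension $\le p-2$ satisfying the Mazur--Ogus conditions, this divisibility and Cartier descent determine exactly which $K$-classes come from crystals of perfect complexes over $W_n$. Up to a bounded power of $p$, the converse holds on every smooth projective variety over an algebraically closed field. We also show that on a smooth proper variety the Chern classes of a crystal over $W$ are torsion modulo algebraic equivalence.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A line bundle on a smooth complex projective variety admits an integrable connection precisely when its first de Rham Chern class is zero. In higher rank, Chern--Weil theory yields one of the two implications. This article is concerned with both implications for crystals.

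\medskip

Let $k$ be a perfect field of characteristic $p>0$, let $W=W(k)$ and $W_n=W/p^n$, and let $X$ be a smooth connected variety of dimension $d$ over $k$, with absolute Frobenius $F$. Esnault and Shiho \cite[Thm.~1.1]{ES19} proved that the value $E_X$ of a locally free crystal $E$ on $X/W$ satisfies $c_i^{\crys}(E_X)=0$ for $i\ge1$. They remark that for a locally free crystal on $X/W_n$ their proofs give divisibility by $p^n$ in $H^{2i}_{\crys}(X/W)$. Bhatt, in collaboration with Lurie, extended the vanishing to crystals of perfect complexes \cite[Thm.~5.6]{Bha23}. For $n=2$, Terentiuk \cite{Ter19} expressed $i!\,c_i^{dR}(V)$ through the obstruction to lifting $F^*V$ to a crystal on $X/W_2$.

\medskip

We denote by $\sC_n(X)$ the stable $\infty$-category of {\it perfect crystals} on $X/W_n$. It is the limit of the categories $\Perf(T)$ over the affine objects $U\hookrightarrow T$ of the crystalline site. A perfect crystal on $X/W$ is an object of $\varprojlim_n\sC_n(X)$. Locally free crystals are perfect, and so are all lattices of isocrystals \cite[Section~5]{Bha23}. We set
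$$\Cr_n(X)=\{[E_X]\ ;\ E\in\sC_n(X)\}\subset K_0(X),$$
and define $\Cr_\infty(X)$ in the same way over $W$. Every class in $K_0$ of a stable category is the class of an object, so $\Cr_n(X)$ is the image of $K_0(\sC_n(X))$.

\begin{thm}\label{thm:div}
Let $X$ be smooth over $k$ and let $\xi\in\Cr_n(X)$. Then for $i\ge 1$
$$c_i^{\crys}(\xi)\in p^{e(n,i)}H^{2i}_{\crys}(X/W),\qquad e(n,i)=\min_{j\ge i}\,\big(nj-v_p(j!)\big).$$
\end{thm}

From $v_p(j!)\le \frac{j-1}{p-1}$ one gets $e(n,i)=ni$ for $i<p$, and $e(n,i)\ge ni-\frac{i-1}{p-1}$ in general. The exponent cannot exceed $ni$, because $\sO(p^n)^{\oplus i}$ on $\P^i$ is the value of a crystal over $W_n$. Our main result is that there is essentially no other constraint.

\begin{thm}\label{thm:exact}
Let $X$ be smooth projective of dimension $d\le p-2$ over $k$. Assume that $H^*_{\crys}(X/W)$ is torsion free and that the Hodge to de Rham spectral sequence degenerates. Then for all $n\ge 1$
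$$\Cr_n(X)=\{\xi\in F^*K_0(X)\ ;\ c_i^{\crys}(\xi)\in p^{ni}H^{2i}_{\crys}(X/W)\ \text{for all}\ i\ge1\}.$$
\end{thm}

The two cohomological assumptions hold for abelian varieties, K3 surfaces, complete intersections and flag varieties. They can be dropped, together with the bound on $d$, at the cost of a factor which does not depend on $n$.

\begin{thm}\label{thm:isog}
Let $X$ be smooth projective over an algebraically closed field of characteristic $p>0$. There is an integer $a\ge0$ with the following property. If $n\ge1$ and $\xi\in K_0(X)$ are such that $c_i^{\crys}(\xi)$ is divisible by $p^{ni}$ in $H^{2i}_{\crys}(X/W)/{\rm torsion}$ for all $i\ge1$, then $p^a\xi\in\Cr_n(X)$.
\end{thm}

By Theorems~\ref{thm:div} and~\ref{thm:isog}, a class $\xi$ has a nonzero multiple in $\bigcap_n\Cr_n(X)$ if and only if its Chern classes are homologically trivial with rational crystalline coefficients. Crystals over $W$ itself satisfy a stronger condition.

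\begin{thm}\label{thm:alg}
Let $X$ be smooth and proper over an algebraically closed field $k$ of characteristic $p>0$, and let $\xi\in \Cr_\infty(X)$. For $i\ge1$, a nonzero multiple of $c_i(\xi)\in CH^i(X)$ is algebraically equivalent to zero. In particular the $\ell$-adic Chern classes of $\xi$ are torsion for all $\ell\ne p$, and $c_i(\xi)$ is torsion in $CH^i(X)$ if $k=\bar\F_p$.
\end{thm}

The closest earlier result is due to Langer \cite{Lan21}. He treats semistable connections of rank $\le p$ on projective varieties which lift to $W_2$, and our proof uses his finiteness argument.

\begin{remark}
Homological and algebraic equivalence differ rationally in characteristic $p$, for instance for the Ceresa cycle of a generic curve of genus $\ge 3$ \cite{Fak96}. So $\Cr_\infty(X)\otimes\Q$ is in general smaller than $(\bigcap_n\Cr_n(X))\otimes\Q$.
\end{remark}

\begin{remark}
Three questions are not settled here. We do not know whether $e(n,i)$ can be replaced by $ni$ when $i\ge p$ and $n\ge2$. The crystals we produce are perfect, and we do not know whether differences of locally free crystals suffice. Finally, we do not know whether the multiple in Theorem~\ref{thm:alg} can be chosen prime to $p$.
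\end{remark}

Let us describe the proofs. Theorem~\ref{thm:div} follows by keeping track of the divided power filtration, as in \cite{BI70}, in the classifying space argument of \cite{ES19} and \cite{Bha23}. This is done in Section~\ref{s:div}.

\medskip

For the converse, perfect crystals are locally complexes of modules over crystalline differential operators, with a support condition. So the obstruction to lifting a $K$-class from $X/k$ to $X/W_n$ can be computed in topological cyclic homology (Section~\ref{s:ob}). We then prove two vanishing statements. First, the obstruction kills the image of $(F^{n-1})^*$ on $\TC_0(X)$. The reason is that the Gau{\ss}--Manin crystal of $\sO(p^n)$ on $\P(V)$ has class $(F^n)^*[V]$, functorially in $V$ (Section~\ref{s:transfer}). This imitates the transfer used in Segal's splitting theorem \cite{Seg73}. Second, for $d\le p-2$ the obstruction kills the kernel of $\TC_0(X)\to\TC^-_0(X)$ (Section~\ref{s:neg}). This step is inspired by \cite{Bru01} and \cite{AMMN22}. In Section~\ref{s:proofs} we translate both statements into conditions on Chern classes. The analogous problem of lifting $K$-classes to a given lift of $X$ is the subject of \cite{BEK14} and, over $W_n$, of \cite{Hu25}.

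\medskip

Theorem~\ref{thm:alg} is proved in Section~\ref{s:alg}.

\section{Chern classes and the divided power filtration}\label{s:div}

In this section we prove Theorem~\ref{thm:div}. We fix $n,i\ge 1$ and put $e=e(n,i)\ge n$. Thus $p^eW$ is the $i$-th divided power of the PD-ideal $p^nW$.

\subsection{Universal classes}
Consider the category of pairs $(A,J)$, where $A$ is a $W_e$-algebra and $J$ is an ideal with divided powers compatible with those of $(p)$. We do not require $p\in J$. We give this category the Zariski topology. For $Z$ smooth over $W_e$, the cohomology of the presheaf $(A,J)\mapsto Z(A/J)$ with values in the sheaf $(A,J)\mapsto J^{[i]}$ is $R\Gamma(Z,\Omega^{\ge i}_{Z/W_e})$, by the filtered Poincar\'e lemma \cite[Thm.~7.2]{BO78}.

We apply this to the simplicial scheme $BGL_r$. One has $H^a(BGL_r,\Omega^b)=0$ for $a\neq b$ (\cite[II]{Gro90}, \cite[Section~2]{Bha23}). Hence
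$$H^{2i}(BGL_r,\Omega^{\ge i})=H^{2i}_{dR}(BGL_r),\qquad H^{2i-1}(BGL_r,\Omega^{\ge i})=0.$$
So the universal classes $c_i$ define a class in $H^{2i}(BGL_\infty(A/J),J^{[i]})$. The map $\Z\times BGL_\infty(A/J)\to\Omega^\infty K(A/J)$ is locally a homology isomorphism. We therefore obtain a map to an Eilenberg--MacLane space
\begin{equation}\label{eq:gamma}
\gamma_i:\Omega^\infty K(A/J)\to K(J^{[i]},2i),
\end{equation}
which is natural in $(A,J)$.

A class $\xi\in K_0(X)$ gives a point of $\varprojlim\Omega^\infty K(A/I)$, where $(A,I)$ runs through the affine objects of the crystalline site of $X/W_e$. Its image under $\gamma_i$ in
$$\pi_0\varprojlim K(A,2i)=H^{2i}_{\crys}(X/W_e)$$
is $c_i^{\crys}(\xi)$. Indeed, this is the construction of Chern classes in \cite[Section~2]{Gil81} and \cite[Section~4]{Bha23}.

\subsection{Proof of Theorem~\ref{thm:div}}
Let $E\in\sC_n(X)$. For $(A,I)$ as above, $p^nA$ is a sub-PD-ideal of $I$, and $(A/p^n,I/p^nA)$ is an object of the crystalline site of $X/W_n$. The values of $E$ on these objects define a point of $\varprojlim\Omega^\infty K(A/p^n)$ above the point defined by $E_X$. We apply the naturality of \eqref{eq:gamma} to $(A,p^nA)\to(A,I)$. It shows that $c_i^{\crys}(E_X)\in H^{2i}_{\crys}(X/W_e)$ comes from the cohomology of the sheaf $(p^nA)^{[i]}=p^eA=0$. One concludes by the exact sequence
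$$H^{2i}_{\crys}(X/W)\xrightarrow{p^e}H^{2i}_{\crys}(X/W)\to H^{2i}_{\crys}(X/W_e).$$

\begin{remark}\label{rem:cartier}
The cohomology sheaves of a perfect crystal on $X/k$ are coherent modules with a nilpotent integrable connection. They are iterated extensions of Frobenius pull-backs by \cite[Section~5]{Kat70}. Hence $\Cr_n(X)\subset\Cr_1(X)\subset F^*K_0(X)$.
\end{remark}

\section{The obstruction to lifting a class}\label{s:ob}

The purpose of this section is to construct a homomorphism $\ob_n$ on $\TC_0(X)$ which governs the lifting problem. We use nonconnective $K$-theory, and we follow \cite{NS18} for cyclotomic spectra. A spectrum is {\it $m$-connective} if its homotopy vanishes in degrees $<m$. Recall that $\TC$ of an $m$-connective $p$-complete cyclotomic spectrum is $(m-1)$-connective \cite[Section~2]{CMM21}.

\subsection{Perfect crystals and differential operators}
On the crystalline site there is a ring homomorphism
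$$\rho_n:W_n\sO_X\to\sO_{X/W_n},\qquad (a_0,\dots,a_{n-1})\mapsto\sum_j p^j\tilde a_j^{\,p^{n-j}},$$
where the $\tilde a_j$ are arbitrary lifts. It makes $\sC_n(X)$ linear over $\Perf(W_nX)$. In particular we have a functor $\rho_1^*:\Perf(X)\to\sC_1(X)$, and $(\rho_1^*V)_X=F^*V$.

We call an \'etale $X$-scheme $U$ {\it small} if it is affine and admits \'etale coordinates $x_1,\dots,x_d$. For such a $U$, let $R_n$ be the \'etale $W_n[x_1,\dots,x_d]$-algebra lifting $\sO(U)$. Let $D_n=R_n[\partial_1,\dots,\partial_d]$ be its ring of crystalline differential operators. The image of $\rho_n$ is central in $D_n$. So are the elements $z_j=\partial_j^{p^n}$, because $\partial_j^s(R_n)\subset s!R_n$ and $p^n$ divides $s!\binom{p^n}{s}$ for $s\ge1$.

\begin{lem}\label{lem:D}
\begin{itemize}
\item[(1)] For $U$ small, $\sC_n(U)$ is the category of perfect complexes of $D_n$-modules which become acyclic after inverting any one of the $z_j$.
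\item[(2)] Let $\Phi$ be a localizing invariant, such as $K$, $\THH$ or $\TC$. For $U$ small, $\Phi(\sC_n(U))$ is the total fiber of the cube
$$S\mapsto\Phi(D_n[z_j^{-1};\,j\in S]),\qquad S\subset\{1,\dots,d\}.$$
\item[(3)] On separated quasi-compact \'etale $X$-schemes, $U\mapsto\Phi(\sC_n(U))$ satisfies Zariski descent.
\end{itemize}
\end{lem}

\begin{proof}
(1) The lift ${\rm Spec}\,R_n$ covers the final object of the crystalline topos. Its self-products are given by PD-polynomial algebras over $R_n$, which are flat. So bounded crystals of quasi-coherent complexes form the bounded derived category of quasi-coherent crystals. By \cite[Thm.~6.6]{BO78}, the latter are the $D_n$-modules on which the $z_j$ are locally nilpotent. Since $D_n$ is finite over a noetherian central subring containing the $z_j$, their bounded derived category is the full subcategory of $D^b(D_n)$ of complexes with such cohomology.

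Let $M$ be an object of this subcategory. If $M$ is perfect over $R_n$, the Spencer resolution shows that it is perfect over $D_n$. If $M$ is perfect over $D_n$, the $z_j$ are nilpotent on it. It then lies in the thick subcategory generated by $D_n/(z_1,\dots,z_d)$, which is finite free over $R_n$.

(2) Apply the localization sequence successively to $z_1,\dots,z_d$.

(3) If $U'\to U$ is an \'etale map of small schemes, then $W_nU'\to W_nU$ is \'etale, and the rings $R_n$, $D_n$ for $U'$ are obtained from those for $U$ by this base change. So the categories ${\rm Ind}\,\sC_n(U)$ form a quasi-coherent sheaf of categories on $W_nX$, which locally has a compact generator. By \cite[Thm.~0.2]{Toe12} (see also \cite[Section~10.3.2]{Lur18}), its sections over any separated quasi-compact $U$ are compactly generated. The compact objects are the locally compact ones, so they form $\sC_n(U)$. Thus $\sC_n(U)=\sC_n(X)\otimes_{\Perf(W_nX)}\Perf(W_nU)$, and Thomason's localization sequences give descent.
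\end{proof}

\subsection{Passage to topological cyclic homology}
Set
$$P_n(U)={\rm cofib}\big(\THH(\sC_n(U))\to\THH(\sC_1(U))\big),\qquad \Ob_n(U)=\TC(P_n(U)).$$
The homotopy groups of $P_n(U)$ are killed by $p^n$. If $U$ is small, $P_n(U)$ is $(1-d)$-connective by Lemma~\ref{lem:D}(2), and so $\Ob_n(U)$ is $(-d)$-connective.

\begin{prop}\label{prop:ob}
\begin{itemize}
\item[(1)] The cyclotomic trace identifies the cofiber of $K(\sC_n(X))\to K(\sC_1(X))$ with $\Ob_n(X)$. Each homotopy group of $\Ob_n(X)$ is killed by a power of $p$.
\item[(2)] $\Ob_n$ is a hypercomplete sheaf on the \'etale site of $X$.
\end{itemize}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{lem:D}, both spectra are finite limits of the corresponding cofibers for the ring maps $D_n[z_j^{-1};j\in S]\to D_1[z_j^{-1};j\in S]$. These are surjections of $\Z/p^n$-algebras with nilpotent kernel. For such a surjection, relative $K$-theory equals relative $\TC$ \cite[Thm.~7.0.0.2]{DGM13}, and each relative $K$-group is killed by a power of $p$ \cite[Thm.~A]{GH11}.

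(2) We argue as in \cite[Section~3]{GH99}. By Zariski descent we may restrict to small schemes. \'Etale base change for $\THH$ shows that $U\mapsto\pi_qP_n(U)$ is a quasi-coherent $W_n\sO_X$-module, so it has no higher cohomology on small schemes. Hence the homotopy $S^1$-orbits and fixed points of each Postnikov layer of $P_n$ are hypercomplete sheaves. Passing to the limit of the Postnikov tower, the same holds for $(P_n)_{hS^1}$ and $P_n^{hS^1}$. It then holds for $P_n^{tS^1}$, and for $\Ob_n$, which is the fiber of a map $P_n^{hS^1}\to P_n^{tS^1}$.
\end{proof}

The functor $\rho_1^*$ induces a cyclotomic map $\THH(U)\to P_n(U)$, and hence a map of sheaves $\ob_n:\TC\to\Ob_n$. Let $\tr:K_0(X)\to\TC_0(X)$ be the cyclotomic trace. By Proposition~\ref{prop:ob}(1), for $\eta\in K_0(X)$ the class $\rho_1^*\eta$ lifts to $K_0(\sC_n(X))$ exactly when $\ob_n(\tr\,\eta)=0$. Therefore
\begin{equation}\label{eq:crit}
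\ob_n(\tr\,\eta)=0\ \Longrightarrow\ F^*\eta\in\Cr_n(X).
\end{equation}

\section{The crystalline transfer}\label{s:transfer}

This section is devoted to the following statement, in which $X$ and $p$ are arbitrary.

\begin{prop}\label{prop:frob}
The map $\omega=\ob_n\circ(F^{n-1})^*$ vanishes on $\TC_0(X)$.
\end{prop}

We first treat vector bundles. We do so functorially, in order to reach the classes in $\TC_0(X)$ which are not algebraic.

\subsection{Vector bundles}
Let $B_r(U)$ be the groupoid of vector bundles of rank $r$ on $U$.

\begin{lem}\label{lem:transfer}
The composite $B_r\to\Omega^\infty\TC\xrightarrow{\omega}\Omega^\infty\Ob_n$ is null-homotopic as a map of presheaves on small schemes.
\end{lem}

\begin{proof}
Let $\sD_m$ be the limit of the categories $\sC_m(U)$ over all pairs $(U,V)$ with $U$ small and $V\in B_r(U)$. A class in $K_0(\sD_m)$ defines a homotopy class of maps $B_r\to\Omega^\infty K(\sC_m(-))$. So it suffices to show that $[\rho_1^*(F^{n-1})^*V]\in K_0(\sD_1)$ lifts to $K_0(\sD_n)$.

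Let $\pi:\P(V)\to U$ be the projective bundle, with $\pi_*\sO(1)=V$. Let $L$ be the pull-back under $\rho_n$ of the Teichm\"uller lift of $\sO(1)$. It is a crystal of rank one on $\P(V)/W_n$. We set $\Psi(V)=R\pi_{\crys*}L$. Over an affine thickening $T$ the bundle $V$ lifts, and $\Psi(V)_T$ is the de Rham cohomology of a line bundle with connection on a projective bundle over $T$. It is therefore perfect and compatible with base change. Thus $\Psi$ is an object of $\sD_n$.

Put $q=p^{n-1}$. The restriction of $L$ to $\P(V)/k$ is $\rho_1^*\sO(q)$. On a thickening $T$ over $k$, consider the canonical filtration of the de Rham complex of $L$. By the Cartier isomorphism and the projection formula, it induces a finite filtration of the image of $\Psi$ in $\sD_1$, with graded pieces
$$\rho_1^*R\pi_*\big(\Omega^j_{\P(V)/U}(q)\big)[-j],\qquad 0\le j\le r-1.$$
These complexes are associated with complexes of representations of $GL_r$ over $\F_p$. The Lefschetz formula for the diagonal torus acting on $\P^{r-1}$ shows that $\sum_j(-1)^j[R\Gamma(\P^{r-1},\Omega^j(q))]$ has character $t_1^q+\dots+t_r^q$. This is the character of the $(n-1)$-st Frobenius twist of the standard representation. As characters determine classes in the representation ring, the image of $[\Psi]$ in $K_0(\sD_1)$ is $[\rho_1^*(F^{n-1})^*V]$.
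\end{proof}

\subsection{Proof of Proposition~\ref{prop:frob}}
We work with hypercomplete \'etale sheaves on $X$. Let $\sT$ be the sheaf $\TC$, and let $\sK$ be the sheafification of $K$. The trace $\sK/p^a\to\sT/p^a$ is an equivalence for all $a$ (\cite[Section~4]{GH99}, \cite[Section~6]{CMM21}). Let $Y\subset\Omega^\infty\sK$ be the component of rank zero. Its stalks are the spaces $BGL(R)^+$, where $R$ is a strict henselization of $X$.

Let $t\in\TC_0(X)$. Its images in $H^0(X,\pi_0(\sT/p^a))=\Z/p^a$ define its rank in $\Z_p$. Since $\omega$ is $\Z_p$-linear and $\omega(1)=0$, we may assume that the rank is zero. By Proposition~\ref{prop:ob}(1), it is enough to show that $\omega(t)$ vanishes in $\pi_0(\Ob_n(X)/p^m)$ for each $m$. The \'etale $p$-cohomological dimension of $X$, and of the schemes of finite type \'etale over it, is at most $d+1$. So for $N=d+2$ this group equals $\pi_0\sQ(X)$, where
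$$\sQ=\tau_{\le N}(\Ob_n/p^m)$$
(see \cite[Section~2]{CM21}). The sheaf $\sQ$ has finitely many nonzero homotopy sheaves, all killed by $p^{2m}$. For a sheaf of spaces $Z$ we write $\sQ^0(Z)=\pi_0{\rm Map}(Z,\Omega^\infty\sQ)$.

\medskip

{\it Step 1. The class in $\sQ^0(Y)$ defined by $\omega$ is zero.} By homological stability for local rings \cite{vdK80}, if $r$ is large the map $B_r\to Y$, $V\mapsto[V]-r$, is an isomorphism on homology sheaves in degrees $\le N$. Its cofiber on suspension spectra is then $(N+1)$-connective, so $\sQ^0(Y)\to\sQ^0(B_r)$ is injective. Now apply Lemma~\ref{lem:transfer}.

\medskip

{\it Step 2.} For $a\ge m$, let $Z_a$ be the fiber of $Y\to\Omega^\infty(\sT/p^a)$ over the section $t$. The map $\sT\to\sQ$ induced by $\omega$ factors through $\sT/p^a$. By Step 1, the pull-back of $\omega(t)$ to $\sQ^0(Z_a)$ is zero.

\medskip

{\it Step 3. The map $\pi_0\sQ(X)\to\varinjlim_a\sQ^0(Z_a)$ is bijective.} The stalks of $Z_a$ are nonempty, because $t$ has rank zero. The choice of a point in a stalk of $Z_{a+s}$ identifies the stalk of $Z_{a+s}\to Z_a$ with multiplication by $p^s$ on $BGL(R)^+$.

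In the convolution algebra of endomorphisms of the connected Hopf algebra $H_*(BGL(R)^+,\F_p)$, write the identity as $1+\iota$, where $\iota$ is the projection to positive degrees. Multiplication by $p^s$ induces the convolution power $(1+\iota)^{p^s}=1+\iota^{p^s}$. It is therefore zero on reduced homology in degrees $<p^s$.

So in each degree the reduced $\F_p$-homology sheaves of the tower $(Z_a)$ are pro-zero. It follows that $H^*(X,\mathcal A)\to\varinjlim_a H^*(Z_a,\mathcal A)$ is bijective for every sheaf $\mathcal A$ of $\F_p$-vector spaces. As $\sQ$ is a finite extension of shifts of such sheaves, the claim follows.

\medskip

Steps 2 and 3 give $\omega(t)=0$ in $\pi_0\sQ(X)$, and the proposition is proved.

\section{Detection in negative topological cyclic homology}\label{s:neg}

Here we establish the second vanishing statement.

\begin{prop}\label{prop:neg}
If $X$ is projective and $1\le d\le p-2$, then $\ob_n$ vanishes on the kernel of $\TC_0(X)\to\TC^-_0(X)$.
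\end{prop}

Below, $\HH$ denotes derived Hochschild homology over $\Z$. We identify complexes with $S^1$-action and mixed complexes.

\subsection{The case of a point}
Let $C$ be the cofiber of $\HH(\Z/p^n)\to\HH(\F_p)$.

\begin{lem}\label{lem:M}
Let $p$ be odd. There is an $S^1$-equivariant map $C\to M$ such that $M$ is a finite extension of induced complexes $\Z[S^1]\otimes A$, and the fiber of $C\to M$ is $(2p-2)$-connective, with finite $p$-groups as homology.
\end{lem}

\begin{proof}
Resolve $\Z/p^m$ by the exterior algebra on an element $\epsilon$ of degree $1$ with $d\epsilon=p^m$. Its normalized Hochschild complex has the basis $u_j=1\otimes\epsilon^{\otimes j}$, $v_j=\epsilon\otimes\epsilon^{\otimes j}$ for $j\ge0$, in degrees $2j$ and $2j+1$. One has
$$bv_j=p^mu_j,\qquad Bv_j=(j+1)u_{j+1},\qquad bu_j=Bu_j=0.$$
The map $\Z/p^n\to\F_p$ is given by $\epsilon\mapsto p^{n-1}\epsilon$, and it is injective on these complexes. So $C$ is the direct sum of cyclic groups of order $p^{(n-1)j}$ generated by $v_{j-1}$ and by $u_j$, for $j\ge1$, with $bv_j=pu_j$ and $Bv_{j-1}=ju_j$.

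Using ideals of $\Z_p$, put
$$Q_j=\big((p)^{[j]}+(p^{np})\big)/\big((p^n)^{[j]}+(p^{np})\big),\qquad j\ge1.$$
Then $Q_j=(p^j)/(p^{nj})$ for $j<p$. As $p$ is odd, $Q_j=0$ for large $j$. Let $M$ be equal to $Q_j$ in degrees $2j-1$ and $2j$. Let $B:M_{2j-1}\to M_{2j}$ be the identity, let $b:M_{2j+1}\to M_{2j}$ be the natural map $Q_{j+1}\to Q_j$, and let the other components of $b$ and $B$ be zero. The mixed subcomplexes $M_{\le 2j}$ form a finite filtration whose graded pieces $\Z[S^1]\otimes Q_j[2j-1]$ are induced.

The formulas $u_j\mapsto p^j/j!$ and $v_{j-1}\mapsto p^j/(j-1)!$ define a map of mixed complexes $C\to M$. It is bijective in degrees $\le 2p-2$, which gives the assertion on the fiber.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:neg}}
For $U$ small, let $\sC_{\rm tor}(U)$ be the category of perfect crystals on $U/W$ on which a power of $p$ is null. We claim that restriction gives an equivalence
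$$\sC_{\rm tor}(U)\otimes_{\Perf(\Z)}\Perf(\Z/p^m)\cong\sC_m(U).$$
The functor is fully faithful, because crystalline cohomology of a perfect crystal commutes with derived reduction modulo $p^m$. The module $G=D_1/(\partial_1^p,\dots,\partial_d^p)$ is finite over the regular ring $\varprojlim R_m$, so it defines an object of $\sC_{\rm tor}(U)$. For $E\in{\rm Ind}\,\sC_m(U)$, the complex $R{\rm Hom}(G\otimes^L\Z/p^m,E)$ is a shift of the Koszul complex of $\partial_1^p,\dots,\partial_d^p$ on $E\otimes^L_\Z\F_p$. It vanishes only if $E=0$. So $G\otimes^L\Z/p^m$ is a generator, and the claim follows.

Put $H(U)=\HH(\sC_{\rm tor}(U))$. By the claim and the K\"unneth formula,
$$P_n(U)\otimes_{\THH(\Z)}\Z=H(U)\otimes^L C,\qquad H(U)\otimes^L\F_p=\HH(\sC_1(U)/\F_p).$$
The last complex is $(-d)$-connective, by the localization sequences of Lemma~\ref{lem:D}(2). Consider the $S^1$-equivariant maps, natural in $U$,
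$$P_n(U)\to H(U)\otimes^LC\to H(U)\otimes^LM=:P'(U).$$
By B\"okstedt's computation, $\pi_j\THH(\Z)_{(p)}=0$ for $0<j<2p-1$. So the fiber of the first map is $(2p-d)$-connective. Over $\Z$, the fiber of $C\to M$ is the direct sum of its shifted homology groups. So the fiber of the second map is $(2p-2-d)$-connective.

Any finite set of closed points of $X$ lies in a small open subset. Hence $X$ is covered by $d+1$ small open subsets. Let $P'$ be the limit of the $P'(U)$ over the intersections of these. We obtain an equivariant map $P_n(X)\to P'$ whose fiber $P''$ is $(2p-2-2d)$-connective, thus $2$-connective.

The spectrum $P'$ is a finite extension of induced spectra, so $P'^{\,tC_p}=0$ and $P'^{\,tS^1}=0$. Therefore $P'$ has a unique cyclotomic structure, the map $P_n(X)\to P'$ is cyclotomic, and $\TC(P')=P'^{\,hS^1}$. As $\TC(P'')$ is $1$-connective, the composite
$$\pi_0\Ob_n(X)\to\pi_0P_n(X)^{hS^1}\to\pi_0P'^{\,hS^1}$$
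is injective. If $t$ vanishes in $\TC^-_0(X)=\pi_0\THH(X)^{hS^1}$, then $\ob_n(t)$ vanishes in the middle group. Hence $\ob_n(t)=0$.

\section{The classes of crystals over $W_n$}\label{s:proofs}

We now deduce Theorems~\ref{thm:exact} and~\ref{thm:isog}. Let $X$ be smooth projective. The case $d=0$ is trivial, so we assume $d\ge1$. We write $H^m=H^m_{\crys}(X/W)$, and $\varphi$ for its Frobenius.

\subsection{The motivic filtration}\label{ss:mot}
We use the following results of \cite[Thms.~1.10, 1.12, 1.15, Sections~8.1, 9.4]{BMS19}. Let $\sN^i\subset W\Omega^\bullet_X$ be the Nygaard filtration. It comes with the inclusion $\can$ and the divided Frobenius $\varphi_i=\varphi/p^i$, both with values in $W\Omega_X^\bullet$.
\begin{itemize}
\item[(a)] The map $\varphi_i$ modulo $p$ identifies $\sN^i/\sN^{i+1}$ with $\tau_{\le i}\Omega^\bullet_X$. The cone of $p:\sN^i\to\sN^{i+1}$ is $\Omega_X^{\ge i+1}$.
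\item[(b)] The spectra $\TC(X)$ and $\TC^-(X)$ carry compatible complete exhaustive filtrations, with graded pieces $R\Gamma(X,\Z_p(i))[2i]$ and $R\Gamma(X,\sN^i)[2i]$. Here $\Z_p(i)$ is the fiber of $\varphi_i-\can$, and it equals $W\Omega^i_{\log}[-i]$ in the pro-\'etale topology. In particular $\Z_p(i)=0$ unless $0\le i\le d$, and $F^*$ acts on its cohomology by $p^i$.
\item[(c)] The group $\Z_p^\times$ acts naturally on these filtered spectra, and $\gamma\in\Z_p^\times$ acts by $\gamma^i$ on the $i$-th graded piece.
\end{itemize}
By (c), $\TC_0(X)_\Q$ is the direct sum of its eigenspaces $H^{2i}(X,\Z_p(i))_\Q$. Projection followed by $\can$ gives natural maps
$$\theta_i:\TC_0(X)\to (H^{2i}_\Q)^{\varphi=p^i}.$$
Let $i\le p-2$. The summand of $\TC_0(X)$ on which $\mu_{p-1}\subset \Z_p^\times$ acts by the $i$-th power lifts uniquely to the corresponding summand of $\pi_0{\rm Fil}^i\TC(X)$. So the projection $\TC_0(X)\to H^{2i}(X,\Z_p(i))$ is defined integrally. If $d\le p-2$, we get a $\Z_p^\times$-equivariant decomposition, compatible with $F^*$,
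\begin{equation}\label{eq:split}
\TC_0(X)=\bigoplus_{i=0}^d H^{2i}(X,\Z_p(i)).
\end{equation}

Let $N_i(\xi)\in H^{2i}$ be the $i$-th Newton class, $N_0$ being the rank. It is additive in $\xi$. For $i\ge1$ it is an integral polynomial of weight $i$ in the Chern classes.

\begin{lem}\label{lem:newton}
There are constants $\alpha_i\in W_\Q$, with $\alpha_i\in W$ for $i\le p-2$, such that $\theta_i(\tr\,\xi)=\alpha_iN_i(\xi)$ for all smooth projective $X$ over $k$ and all $\xi\in K_0(X)$.
\end{lem}

\begin{proof}
On $\P^m$ with $m\ge i$, one has $\theta_i(\tr[\sO(1)])=\alpha_i\,c_1^{\crys}(\sO(1))^i$. The constant $\alpha_i$ is independent of $m$, and it is integral if $i\le p-2$. By naturality the formula holds for globally generated line bundles. If $h$ is the class of a very ample line bundle, then $h-1$ is nilpotent, so $h^{-1}\in\Z[h]$. Hence every line bundle is an integral combination of globally generated ones. The splitting principle finishes the proof.
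\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
The inclusion $\subset$ follows from Theorem~\ref{thm:div} and Remark~\ref{rem:cartier}, since $d<p$. For the converse we recall two standard consequences of the assumptions (compare \cite[Thm.~8.26]{BO78}).

First, $H^*(X,\sN^i)$ is torsion free. Indeed, by (a) the total length of $H^*(X,\sN^i/p)$ is at most the sum of the Hodge numbers. By assumption this sum is the rank of $H^*$, which is the rank of $H^*(X,\sN^i)$.

Second, $\can$ identifies $H^m(X,\sN^i)$ with $\varphi^{-1}(p^iH^m)\subset H^m$. This follows by induction on $i$. The conjugate spectral sequence degenerates, so $H^m(X,\tau_{\le i}\Omega^\bullet_X)$ injects into $H^m_{dR}(X)$. Thus by (a), an element $x\in H^m(X,\sN^i)$ with $\varphi_i(x)\in pH^m$ comes from $H^m(X,\sN^{i+1})$.

\medskip

Let now $\xi=F^*\eta$ satisfy $c_i^{\crys}(\xi)\in p^{ni}H^{2i}$ for all $i\ge 1$. Then $p^iN_i(\eta)=N_i(\xi)$ lies in $p^{ni}H^{2i}$, so $N_i(\eta)\in p^{(n-1)i}H^{2i}$. Write $\tr\,\eta=\sum t_i$ according to \eqref{eq:split}. By Lemma~\ref{lem:newton}, the image of $t_i$ in $H^{2i}$ is $p^{(n-1)i}y_i$ for some $y_i\in H^{2i}$. One has $\varphi(y_i)=p^iy_i$. So $y_i$ lies in $H^{2i}(X,\sN^i)$ and is killed by $\varphi_i-\can$. It therefore lifts to some $t'_i\in H^{2i}(X,\Z_p(i))$. The element
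$$s_i=t_i-p^{(n-1)i}t_i'=t_i-(F^{n-1})^*t'_i$$
vanishes in $H^{2i}(X,\sN^i)$.

We claim that $s_i$ vanishes in $\TC^-_0(X)$. Choose $\gamma\in\Z_p^\times$ of infinite order. The groups $H^*(X,\sN^j)$ are torsion free and $\gamma$ acts on them by $\gamma^j$. So the spectral sequence of ${\rm Fil}^i\TC^-(X)$ degenerates. Hence $\pi_0{\rm Fil}^i\TC^-(X)$ has a finite filtration with graded pieces $H^{2j}(X,\sN^j)$, $i\le j\le d$. The image of $s_i$ in this group has eigenvalue $\gamma^i$ and is zero in the piece $j=i$. The other pieces contain no nonzero element with this eigenvalue. This proves the claim.

Propositions~\ref{prop:frob} and~\ref{prop:neg} now give $\ob_n(\tr\,\eta)=0$. So $\xi\in\Cr_n(X)$ by \eqref{eq:crit}.

\subsection{Proof of Theorem~\ref{thm:isog}}
Let $k$ be algebraically closed, and put $L_i=(H^{2i}/{\rm torsion})^{\varphi=p^i}$. The maps $\can:H^m(X,\sN^i)\to H^m$ are isogenies of finitely generated $W$-modules. By the Dieudonn\'e--Manin classification, the image under $\varphi/p^i-1$ of a lattice of $H^{2i-1}_\Q$ contains a lattice. So the long exact sequence of $\varphi_i-\can$ shows that $H^{2i}(X,\Z_p(i))\to L_i$ has kernel and cokernel of finite exponent. By (c), the finite spectral sequence of $\TC(X)$ degenerates and splits up to a fixed power of $p$. We can therefore choose $c\ge0$, depending only on $X$, such that
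\begin{itemize}
\item[(i)] $p^c$ kills the kernel of $\theta=(\theta_0,\dots,\theta_d)$;
\item[(ii)] the image of $\theta$ contains $\bigoplus_ip^cL_i$;
\item[(iii)] $p^c\alpha_i\in W$ for $i\le d$.
\end{itemize}
On the $i$-th graded piece of the filtration of $K_0(X)$ by codimension, $F^*$ acts by $p^i$. So $\prod_{i=0}^d(F^*-p^i)=0$, and $p^bK_0(X)\subset F^*K_0(X)$ for $b=d(d+1)/2$.

Let $n$ and $\xi$ be as in the theorem, and write $p^b\xi=F^*\eta$. Modulo torsion, $N_i(\eta)$ is divisible by $p^{(n-1)i}$. By (iii) and Lemma~\ref{lem:newton}, $\theta_i(p^c\,\tr\,\eta)\in p^{(n-1)i}L_i$. By (ii), there is $t\in\TC_0(X)$ with $\theta(p^{2c}\,\tr\,\eta)=\theta((F^{n-1})^*t)$. By (i),
$$\tr(p^{3c}\eta)=(F^{n-1})^*(p^ct).$$
Proposition~\ref{prop:frob} and \eqref{eq:crit} yield $p^{b+3c}\xi\in\Cr_n(X)$. So we may take $a=b+3c$.

\section{Crystals over $W$ and algebraic equivalence}\label{s:alg}

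It remains to prove Theorem~\ref{thm:alg}. Let $k$ be algebraically closed, and let $A^*(X)$ be the Chow ring modulo algebraic equivalence, tensored with $\Q$. We have to show that ${\rm ch}_i(\xi)=0$ in $A^i(X)$ for $i\ge1$. Pull-back along an alteration is injective on $A^*$, so by \cite{dJ96} we may assume that $X$ is projective. We fix a very ample line bundle $\sO(1)$.

\subsection{The class of an isocrystal}
Locally, a coherent crystal $G$ on $X/W$ is a coherent module with connection on a smooth formal lift of $X$. Set $\kappa(G)=[G/pG]-[G[p]]\in K_0(X)$. This is additive in exact sequences, and it is zero if $pG=0$. So $\kappa$ defines an additive function on isocrystals, with $\kappa(\sE)=[E_X]$ for every lattice $E$ of $\sE$. Local lifts of Frobenius are flat, so $\kappa(F^*\sE)=F^*\kappa(\sE)$.

If $E$ is a perfect crystal on $X/W$, its cohomology sheaves on local lifts define coherent crystals $G^j$, and $[E_X]=\sum_j(-1)^j\kappa(G^j)$. Hence it suffices to treat the classes $\kappa(\sE)$.

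\begin{lem}\label{lem:finite}
For each $r$, the set $\Sigma_r=\{{\rm ch}(\kappa(\sE))\ ;\ {\rm rank}\,\sE\le r\}\subset A^*(X)$ is finite.
\end{lem}

\begin{proof}
By additivity it is enough to consider irreducible $\sE$. By Langton's theorem for crystals \cite[Prop.~4.1]{ES18}, $\sE$ has a lattice whose value $V$ is torsion free and $\mu$-semistable as a module with connection. By Theorem~\ref{thm:div} for all $n$, or by \cite{Bha23}, the Chern classes of $V$ are numerically trivial. So $V$ has the Hilbert polynomial of a trivial bundle of the same rank.

Choose $m\ge0$ and an embedding $\Omega^1_X\subset\sO(m)^{\oplus s}$ as a subbundle. Let $0\ne V'\subsetneq V$ be a step of the Harder--Narasimhan filtration of the $\sO_X$-module $V$. It is not preserved by the connection. So the $\sO_X$-linear map $V'\to (V/V')\otimes\Omega^1_X$ is nonzero, and
$$\mu_{\min}(V')\le\mu_{\max}(V/V')+m\deg X.$$
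Since $\mu(V)=0$, we get $\mu_{\max}(V)\le(r-1)m\deg X$.

Torsion free sheaves with given Hilbert polynomial and bounded $\mu_{\max}$ form a bounded family \cite[Thm.~4.2]{Lan04}. So all the sheaves $V$ occur in finitely many flat families over connected $k$-schemes of finite type. In each family the Chern character is constant in $A^*(X)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}
The set $\Sigma_r$ is stable under $F^*$, which acts on $A^i(X)$ by $p^i$. By Lemma~\ref{lem:finite}, the elements $p^{ji}{\rm ch}_i(\kappa(\sE))$, $j\ge0$, form a finite subset of a $\Q$-vector space. Hence ${\rm ch}_i(\kappa(\sE))=0$ for $i\ge1$.

Algebraically trivial cycles have trivial $\ell$-adic class. They are sums of images of points of Jacobians under correspondences, so they are torsion if $k=\bar\F_p$. This gives the last assertions of the theorem.

\end{document}
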